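\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cr}{C^*_r}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The spectral gap problem for group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the problem of deciding whether a given element of the integral group ring $\Z\Gamma$ is invertible as a convolution operator on $\ell^2(\Gamma)$. The problem is decidable for free groups. For hyperbolic groups and for $F_2\times F_2$, operator norms are known to be computable to any precision. It is shown that the problem is nevertheless undecidable for a torsion-free hyperbolic group, for $F_2\times F_2$, for the braid groups on at least four strands, and for a $3$-manifold group. The proof turns membership in a submonoid of an arbitrary group $G$ into invertibility of an explicit element over $G*\Z$, which lies exactly on the threshold of invertibility for every non-member. Among finitely generated subgroups of direct products of free groups, the presence of $F_2\times F_2$ is shown to be the only obstruction to decidability. As consequences, undecidability results are obtained for exact values of operator norms, for least singular values of tensor products of random unitaries, and for Novikov--Shubin invariants and $L^2$-torsion over a fixed hyperbolic group.
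\end{abstract}

\maketitle

\section{Introduction}

Spectral gaps of periodic Hamiltonians, of Laplacians on covering spaces and of limits of random matrices all come down to one question: does a convolution operator on a discrete group have a bounded inverse? On $\Z^d$ this happens precisely when a trigonometric polynomial has no zeros, which can be tested by Tarski's decision procedure for the real numbers. For a general finitely generated group $\Gamma$, the \emph{spectral gap problem} asks for an algorithm that decides whether a given $a\in\Z\Gamma$ is invertible on $\ell^2(\Gamma)$. Grabowski \cite{Gra} brings up this problem next to the question of whether an operator over $\Z\Gamma$ has a kernel, and proves that the latter is undecidable for the third direct power of the lamplighter group.

Exact algorithms are known for free groups. Fritz, Netzer and Thom \cite{FNT} decide invertibility in the universal $C^*$-algebra of a free group, and in the regular representation one can use Lehner's formula for the norm \cite{Le}. For larger classes of groups one has approximation algorithms. The operator norm is a computable function on $\Z\Gamma$ if $\Gamma$ is finitely presented and amenable with solvable word problem \cite{FNT}. By recent work of Goldbring the same holds if $\Gamma$ is hyperbolic \cite{Go1} and, more generally, if $\Gamma$ has the rapid decay property and solvable word problem \cite{Go2}. The last paper also constructs a finitely presented group with solvable word problem for which the norm is not computable.

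An approximation algorithm eventually confirms every gap that is present, but it does not certify that a gap is absent. To our knowledge it has been open whether this can be remedied for hyperbolic groups or for $F_2\times F_2$, two of the most immediate generalizations of free groups. We show that it cannot. Below $F_n$ is the free group of rank $n$, and
$$A(P_4)=\langle x_1,x_2,x_3,x_4\mid [x_1,x_2],[x_2,x_3],[x_3,x_4]\rangle$$
is the right-angled Artin group of the path on four vertices.

\begin{thm}\label{t:intro}
Let $\Gamma$ be a finitely generated group that contains one of the following:
\begin{enumerate}[\rm(a)]
\item $F_2\times F_2$;
\item $A(P_4)$;
\item $G*\Z$, where $G$ is a finitely generated group having a finitely generated submonoid with undecidable membership problem.
\end{enumerate}
Then there are $a,b\in\Z\Gamma$ such that no algorithm decides, given $\gamma\in\Gamma$, whether $a+b\gamma$ is invertible on $\ell^2(\Gamma)$. In particular, there is a torsion-free hyperbolic group whose spectral gap problem is undecidable.
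\end{thm}

For direct products of free groups we obtain a complete answer.

\begin{thm}\label{t:class}
A finitely generated subgroup of a direct product of finitely many free groups has decidable spectral gap problem if and only if it does not contain $F_2\times F_2$.
\end{thm}

The idea of relating operator norms to undecidable membership problems is put forward in \cite[Section 4]{FNT}, for the universal norm on $F_2\times F_2$. The difficulty is that membership of a single element moves spectral quantities by a tiny amount, away from a reference value that is itself not known exactly. The proof of Theorem \ref{t:intro} overcomes this in two steps. First we use a class of elements $X$ whose spectral radius is $\|X\|_2$. In free products these are $R$-diagonal elements, and the formula is due to Haagerup and Larsen \cite{HL}; in $F_2\times F_2$ we derive it from rapid decay. The main step is then an explicit $X=X_g$ with
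$$\|X_g\|_2^2=1-\tfrac{24}{25}\,c(g),$$
where $c(g)$ is positive if $g$ lies in a prescribed submonoid and zero otherwise. A sum of squares identity cancels the unknown reference value, and a single denominator clears $1-X_g$ to an element of the integral group ring.

Section \ref{sec2} fixes terminology and lists the results quoted from the literature. Section \ref{sec3} introduces separating tuples and establishes the invertibility criterion, Proposition \ref{p:crit}. The threshold element is constructed in Subsection \ref{subsec41}, and Theorems \ref{t:intro} and \ref{t:class} are proved in Subsections \ref{subsec42} and \ref{subsec43}. Section \ref{sec5} draws consequences for norms, random matrices and $L^2$-invariants. Appendix \ref{appA} contains the algorithm needed for the positive half of Theorem \ref{t:class}.

\section{Preliminaries}\label{sec2}

This section sets up the operator-algebraic notation and states the facts from group theory on which the main theorem depends.

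\subsection{Notation and terminology}\label{subsec21}

Let $\Gamma$ be a group. We identify $f\in\ell^1(\Gamma)$ with the operator of left convolution by $f$ on $\ell^2(\Gamma)$ and write $\|f\|$ for its operator norm. The norm closure and the weak closure of $\C\Gamma$ are denoted $\Cr(\Gamma)$ and $L(\Gamma)$. Applying $x\in L(\Gamma)$ to the basis vector at the identity gives a vector in $\ell^2(\Gamma)$, again denoted $x$, with coefficients $x(\gamma)$. The functional $\tau(x)=x(1)$ is a faithful trace, and
$$\langle x,y\rangle=\tau(y^*x),\qquad \|x\|_2^2=\tau(x^*x)=\tau(xx^*).$$
The word {\bf invertible} always refers to bounded operators on $\ell^2(\Gamma)$.

If $\Gamma$ is finitely generated, we fix a finite generating set and let $|\gamma|$ be the word length. Algorithms receive group elements as words, and elements of $\Z\Gamma$ as integer combinations of words. We put
$$\cS(\Gamma)=\Big\{f\in\ell^1(\Gamma)\colon \sum_\gamma |f(\gamma)|(1+|\gamma|)^r<\infty\ \text{ for all } r\ge0\Big\}.$$
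This is an algebra under convolution because the word length is subadditive.

\begin{defn}
The {\bf spectral gap problem} for a finitely generated group $\Gamma$ is to decide, given $a\in\Z\Gamma$, whether $a$ is invertible.
\end{defn}

\begin{rem}\label{r:basic}\mbox{}
\begin{enumerate}
\item An element $a\in L(\Gamma)$ is invertible if and only if $0\notin\spec(a^*a)$. Indeed, if $a^*a$ is invertible, then $v=a(a^*a)^{-1/2}$ is an isometry. Since $\tau(1-vv^*)=0$, it is unitary.
\item If $\Lambda\le\Gamma$, then $\ell^2(\Gamma)$ is a direct sum of copies of $\ell^2(\Lambda)$ as a $\Lambda$-module. Hence the norm and the invertibility of $a\in\Z\Lambda$ are the same over both groups. A homomorphism between finitely generated groups is computable on words, so decidability of the spectral gap problem passes to finitely generated subgroups.
\end{enumerate}
\end{rem}

\subsection{Quoted results}\label{subsec22}

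The {\bf membership problem} for a fixed submonoid $M$ of a finitely generated group $G$ is to decide, given $g\in G$, whether $g\in M$.

\begin{thm}\label{t:member}
Each of the following groups has a finitely generated submonoid with undecidable membership problem:
\begin{enumerate}[\rm(a)]
\item $F_2\times F_2$ {\rm(Miha\u{\i}lova \cite{Mi})};
\item $A(P_4)$ {\rm(Lohrey and Steinberg \cite{LS})};
\item some torsion-free group with a finite $C'(1/6)$ small cancellation presentation {\rm(Rips \cite{Ri})}.
\end{enumerate}
\end{thm}

In (c) the submonoid is the kernel of an epimorphism onto a finitely presented group with unsolvable word problem.

\begin{thm}[{Kim and Koberda \cite{KK}}]\label{t:forest}
The right-angled Artin group of every finite forest embeds into $A(P_4)$. In particular, $A(P_4)*\Z$ embeds into $A(P_4)$.
\end{thm}

\begin{thm}[{Haagerup \cite{Ha}, Jolissaint \cite{Jo}}]\label{t:rd}
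Let $\Gamma$ be the direct product of two free groups of finite rank. There are constants $K,s\ge1$ such that
\begin{equation}\label{e:rd}
\|f\|^2\le K\sum_{\gamma\in\Gamma}|f(\gamma)|^2(1+|\gamma|)^{2s}
\end{equation}
for all $f\in\C\Gamma$.
\end{thm}

Inequality \eqref{e:rd} is the rapid decay property. It extends to all $f\in\ell^1(\Gamma)$, since the truncations of $f$ converge to $f$ in the operator norm.

\section{Separating tuples}\label{sec3}

Here we describe elements whose invertibility is governed by a single $\ell^2$-norm.

\begin{defn}\label{d:sep}
Let $G\le\Gamma$. A tuple $(u_0,\dots,u_m)$ of elements of $\Gamma$ is {\bf separating} for $G$ if the product
$$g_1u_{j_1}g_2u_{j_2}\cdots g_nu_{j_n}\qquad (n\ge0,\ g_i\in G,\ 0\le j_i\le m)$$
determines $n$, all the $g_i$ and all the $j_i$.
\end{defn}

We work in the following two settings.
\begin{enumerate}
\item[(F)] $G$ is a nontrivial finitely generated group and $\Gamma=G*F$, where $F$ is free with basis $u_0,\dots,u_m$.
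\item[(P)] $G=F_2\times F_2$ and $\Gamma=(F_2*F)\times(F_2*F)$, where $F$ is free with basis $x_0,\dots,x_m$, and $u_j=(x_j,x_j)$.
\end{enumerate}
In setting (F), every element of $\Gamma$ has a unique {\bf reduced form} $g_0w_1g_1\cdots w_ng_n$. Here $g_i\in G$, each $w_i$ is one of the letters $u_j^{\pm1}$, and $g_i\ne1$ whenever $w_{i+1}=w_i^{-1}$.

\begin{lem}\label{l:settings}
In both settings $(u_0,\dots,u_m)$ is separating for $G$. The group $\Gamma$ embeds into $G*\Z$ in setting {\rm(F)}, and into $F_2\times F_2$ in setting {\rm(P)}.
\end{lem}

\begin{proof}
In setting (F) the products in Definition \ref{d:sep} are reduced forms, so the tuple is separating. In setting (P) the same argument applies to each coordinate.

The embedding in setting (P) exists because $F_2*F$ embeds into $F_2$. In setting (F), choose $1\ne h\in G$ and a generator $z$ of $\Z$. Map $G$ identically and send $u_j$ to $z^{j+1}hz^{j+1}$. Consider the image of a reduced form with $n\ge1$. Between two consecutive inserted letters $h^{\pm1}$ there stands either a nontrivial power of $z$, or a product $z^\alpha gz^\beta$ with $\alpha,\beta\neq0$ and $1\ne g\in G$. The image is therefore a nonempty alternating word in $G*\Z$, so the homomorphism is injective.
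\end{proof}

For the rest of the section we are in one of the two settings, and
\begin{equation}\label{e:X}
X=\sum_{j=0}^m Y_ju_j\quad\text{with } Y_j\in\cS(G),\qquad \sigma=\|X\|_2.
\end{equation}

\subsection{Growth of powers}\label{subsec31}

The element $X$ is supported on $U=\bigcup_jGu_j$. Since the tuple is separating, the cosets $Gu_j$ are disjoint, the sets $U^n$ for $n\ge0$ are pairwise disjoint, and
\begin{equation}\label{e:coef}
X^n(\gamma_1\cdots\gamma_n)=X(\gamma_1)\cdots X(\gamma_n)\qquad\text{for }\gamma_1,\dots,\gamma_n\in U.
\end{equation}
Consequently
\begin{equation}\label{e:orth}
\sigma^2=\sum_{j=0}^m\|Y_j\|_2^2,\qquad \|X^n\|_2=\sigma^n,\qquad \langle X^n,X^{n'}\rangle=0\ \text{ for } n\ne n'.
\end{equation}

In setting (F) the next lemma is a case of the spectral radius formula in \cite{HL}. We include a short proof, based on the splitting into creation and annihilation operators that underlies Haagerup-type inequalities \cite{Ha,KS}.

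\begin{lem}\label{l:radius}
The spectral radius of $X$ equals $\sigma$.
\end{lem}

\begin{proof}
We may assume $\sigma>0$. Since $\|X^n\|\ge\|X^n\|_2=\sigma^n$, it suffices to bound $\sigma^{-n}\|X^n\|$ by a polynomial in $n$.

\emph{Setting} (F). Say that an element of $\Gamma$ begins with the letter $w$ if its reduced form has $g_0=1$ and $w_1=w$. Let $Q_j$ and $P_j$ be the orthogonal projections onto the closed spans of the elements that begin with $u_j$ and with $u_j^{-1}$, respectively. These $2m+2$ projections are mutually orthogonal. If $\gamma$ begins with a letter and $1\ne g\in G$, then $g\gamma$ begins with no letter. Hence, for any two projections $E,E'$ among the $P_j,Q_j$ and any $Y\in\Cr(G)$,
\begin{equation}\label{e:compress}
EYE'=\begin{cases}\tau(Y)E&\text{if }E=E',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $u_j\gamma$ begins with $u_j$ if and only if $\gamma$ does not begin with $u_j^{-1}$. Thus $u_j(1-P_j)=Q_ju_j$, and $X=C+A$ with
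$$C=\sum_jY_jQ_ju_j,\qquad A=\sum_jY_ju_jP_j.$$
By \eqref{e:compress} we have $AC=0$, so
\begin{equation}\label{e:split}
X^n=\sum_{i=0}^nC^iA^{n-i}.
\end{equation}
Again by \eqref{e:compress},
$$C^*C=\sum_j\tau(Y_j^*Y_j)\,u_j^*Q_ju_j\le\sigma^2,$$
and hence $\|C\|\le\sigma$. Put $B=\sum_jY_jY_j^*$ and $\beta=\|B\|^{1/2}$. Then $\tau(B)=\sigma^2$, so $\beta\ge\sigma$. For every positive $Z\in\Cr(G)$, equation \eqref{e:compress} gives
$$AZA^*=\tau(Z)\sum_jY_ju_jP_ju_j^*Y_j^*\le\tau(Z)B.$$
Taking first $Z=1$ and then $Z=B$, we get $A^n(A^*)^n\le\sigma^{2(n-1)}B$ for all $n\ge1$ by induction. So $\|A^n\|\le\beta\sigma^{n-1}$, and \eqref{e:split} yields
$$\|X^n\|\le(n+1)\beta\sigma^{n-1}.$$

\emph{Setting} (P). Let $K$ and $s$ be as in Theorem \ref{t:rd}. The number
$$\mu=\sum_{\gamma\in U}|X(\gamma)|^2(1+|\gamma|)^{2s}$$
is finite because $X\in\cS(\Gamma)$. Subadditivity of the length and convexity give
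$$(1+|\gamma_1\cdots\gamma_n|)^{2s}\le n^{2s-1}\sum_{i=1}^n(1+|\gamma_i|)^{2s}.$$
We insert this and \eqref{e:coef} into \eqref{e:rd} with $f=X^n$. Each of the $n$ summands contributes $\mu\sigma^{2(n-1)}$, and we obtain
$$\|X^n\|^2\le Kn^{2s}\mu\,\sigma^{2(n-1)}.\qedhere$$
\end{proof}

\subsection{A criterion for invertibility}\label{subsec32}

\begin{prop}\label{p:crit}
Let $X$ be as in \eqref{e:X} and assume $\sigma\le1$. Then $1-X$ is injective with dense range, and it is invertible if and only if $\sigma<1$.
\end{prop}

\begin{proof}
If $\sigma<1$, then $1-X$ is invertible by Lemma \ref{l:radius}. Let $\sigma=1$. By \eqref{e:orth} the vectors $1,X,X^2,\dots$ are orthonormal in $\ell^2(\Gamma)$. Therefore $\xi_n=1+X+\cdots+X^{n-1}$ has norm $\sqrt n$, while $(1-X)\xi_n=1-X^n$ has norm $\sqrt2$. So $1-X$ is not bounded below.

Let $e\in L(\Gamma)$ be the projection onto the kernel of $1-X$ or onto the kernel of $1-X^*$. Then $Xe=e$ or $eX=e$, respectively. In both cases
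$$\tau(e)=\tau(eX^n)=\langle X^n,e\rangle\qquad\text{for all }n.$$
The right-hand side tends to $0$ by Bessel's inequality. Hence $\tau(e)=0$ and $e=0$.
\end{proof}

\section{Undecidability of the spectral gap problem}\label{sec4}

We now encode a membership problem in the number $\sigma$ of Proposition \ref{p:crit}. The construction is given in Subsection \ref{subsec41}, and the two theorems of the introduction are deduced from it afterwards.

\subsection{An element on the threshold}\label{subsec41}

Let $G$ be a finitely generated group, and let $M$ be the submonoid generated by $s_1,\dots,s_k\in G$, where $k\ge1$. Set
$$d=\sum_{i=1}^k(1-s_i),\qquad q=1+d=(k+1)-\sum_{i=1}^ks_i.$$
The element $q$ is invertible in $\ell^1(G)$, with
\begin{equation}\label{e:qinv}
q^{-1}=\sum_{n\ge0}\frac{(s_1+\cdots+s_k)^n}{(k+1)^{n+1}}.
\end{equation}
The $n$-th summand has $\ell^1$-norm $k^n/(k+1)^{n+1}$ and is supported in a ball of radius $n\max_i|s_i|$. Thus $q^{-1}\in\cS(G)$. Let $c(g)=q^{-1}(g)$ be the coefficient at $g\in G$. There is no cancellation in \eqref{e:qinv}, so
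\begin{equation}\label{e:c}
c(g)>0\ \text{ if } g\in M,\qquad c(g)=0\ \text{ if } g\notin M.
\end{equation}

The natural way to detect $c(g)$ is the cross term in the $\ell^2$-distance between multiples of $g$ and $q^{-1}$. That distance also involves $\|q^{-1}\|_2$, of which we have no exact knowledge. The next lemma supplies further terms that cancel it.

\begin{lem}\label{l:identity}
For $g\in G$ define $p_0,\dots,p_{k+1}\in\Z G$ by
$$p_0=3qg-4,\qquad p_i=4(1-s_i)\ \text{ for }1\le i\le k,\qquad p_{k+1}=4d.$$
Then
$$\sum_{j=0}^{k+1}\|q^{-1}p_j\|_2^2=25-24\,c(g).$$
\end{lem}

\begin{proof}
Since $d+d^*=\sum_i(2-s_i-s_i^{-1})=\sum_i(1-s_i)(1-s_i)^*$, we have
$$qq^*=1+\sum_{i=1}^k(1-s_i)(1-s_i)^*+dd^*.$$
Multiply by $q^{-1}$ on the left and by $(q^{-1})^*$ on the right, and apply $\tau$. This gives
$$1=\|q^{-1}\|_2^2+\sum_{i=1}^k\|q^{-1}(1-s_i)\|_2^2+\|q^{-1}d\|_2^2,$$
that is,
$$\sum_{j=1}^{k+1}\|q^{-1}p_j\|_2^2=16-16\|q^{-1}\|_2^2.$$
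On the other hand $q^{-1}p_0=3g-4q^{-1}$, and therefore
$$\|q^{-1}p_0\|_2^2=9-24\,c(g)+16\|q^{-1}\|_2^2.$$
The claim follows by adding the last two equations.
\end{proof}

Now assume that we are in setting (F) or (P) with $m=k+1$. For $g\in G$ define the {\bf threshold element}
\begin{equation}\label{e:T}
T_g=5q-(3qg-4)u_0-4\sum_{i=1}^k(1-s_i)u_i-4d\,u_{k+1}\in\Z\Gamma.
\end{equation}

\begin{prop}\label{p:red}
For every $g\in G$ the operator $T_g$ is injective with dense range. It is invertible if and only if $g\in M$.
\end{prop}

\begin{proof}
We have $T_g=5q(1-X_g)$, where
$$X_g=\sum_{j=0}^{k+1}\tfrac15\,q^{-1}p_j\,u_j$$
is of the form \eqref{e:X}. By \eqref{e:orth} and Lemma \ref{l:identity},
\begin{equation}\label{e:norm}
\|X_g\|_2^2=1-\tfrac{24}{25}\,c(g)\le1.
\end{equation}
As $5q$ is invertible, the assertions follow from Proposition \ref{p:crit} and \eqref{e:c}.
\end{proof}

\begin{rem}\label{r:small}
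Let $g\in M$, and let $\ell$ be the least length of a word in $s_1,\dots,s_k$ that represents $g$. Then $c(g)\le(k/(k+1))^\ell$ by \eqref{e:qinv}. Equations \eqref{e:orth} and \eqref{e:norm} give $\|(1-X_g)^{-1}\|_2^2=25/(24\,c(g))$. Since $(1-X_g)^{-1}=5T_g^{-1}q$ and $\|q\|\le2k+1$, we get
$$\|T_g^{-1}\|^{-1}\le(2k+1)\sqrt{24}\,\Big(\frac{k}{k+1}\Big)^{\ell/2}.$$
So the gap opened by a member of $M$ is exponentially small in the length of its shortest certificate of membership.
\end{rem}

\subsection{Main theorem}\label{subsec42}

\begin{proof}[Proof of Theorem \ref{t:intro}]
In case (a) let $G=F_2\times F_2$, in case (b) let $G=A(P_4)$, and in case (c) let $G$ be the given group. By Theorem \ref{t:member} or by assumption, $G$ has a submonoid $M$, generated by some $s_1,\dots,s_k$, with undecidable membership problem. In particular $G$ is nontrivial.

Let $\Gamma_0$ be the group of setting (P) in case (a), and the group of setting (F) in cases (b) and (c), with $m=k+1$. By Lemma \ref{l:settings}, together with Theorem \ref{t:forest} in case (b), the group $\Gamma_0$ embeds into $\Gamma$. We regard it as a subgroup and set
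$$a=5q+4u_0-4\sum_{i=1}^k(1-s_i)u_i-4d\,u_{k+1},\qquad b=-3q.$$
These elements do not depend on $g$, and $T_g=a+b\,gu_0$. From a word for $g\in G$ one can compute a word for $\gamma=gu_0$ in the generators of $\Gamma$. By Proposition \ref{p:red} and Remark \ref{r:basic}(2), the element $a+b\gamma$ is invertible on $\ell^2(\Gamma)$ if and only if $g\in M$. An algorithm for the first question would thus solve the membership problem for $M$.

For the last assertion take $G$ as in Theorem \ref{t:member}(c). It is torsion-free and hyperbolic, and hence so is $G*\Z$.
\end{proof}

\begin{cor}\label{c:examples}
The spectral gap problem is undecidable for the following groups:
\begin{enumerate}[\rm(1)]
\item every right-angled Artin group whose graph has an induced path or an induced cycle on four vertices;
\item $\SL_n(\Z)$ and the braid group $B_n$, for all $n\ge4$;
\item the one-relator group $\langle x,t\mid [x,txt^{-1}]\rangle$;
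\item the fundamental group of some compact $3$-manifold.
\end{enumerate}
\end{cor}

\begin{proof}
The groups in (1) contain $A(P_4)$ or $F_2\times F_2$, and $\SL_n(\Z)$ contains $\SL_2(\Z)\times\SL_2(\Z)$. The group $A(P_4)$ embeds into $B_4$ \cite{GNB} and into the group in (3) \cite{Gr}. It is itself the fundamental group of a compact $3$-manifold \cite{Dr}.
\end{proof}

\begin{rem}
A spectral gap is sometimes understood to allow a kernel, that is, to mean that the operator has closed range. The elements $T_g$ are injective with dense range, so Theorem \ref{t:intro} holds for this notion as well.
\end{rem}

\subsection{Subgroups of products of free groups}\label{subsec43}

\begin{proof}[Proof of Theorem \ref{t:class}]
If $\Gamma$ contains $F_2\times F_2$, then Theorem \ref{t:intro} applies. Suppose that it does not. Among all embeddings of $\Gamma$ into products $L_1\times\cdots\times L_r$ of free groups, choose one with $r$ minimal. After replacing each $L_i$ with the projection of $\Gamma$, we may assume that all the projections are surjective, so all the $L_i$ have finite rank.

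Then $N_i=\Gamma\cap L_i$ is normal in $L_i$. It is nontrivial, for otherwise the factor $L_i$ could be omitted. A nontrivial normal subgroup of a nonabelian free group is nonabelian and free. If two of the $L_i$ were nonabelian, the product of the corresponding $N_i$ would therefore contain $F_2\times F_2$. So $\Gamma$ embeds into $F\times\Z^d$ for a free group $F$ of finite rank and some $d\ge0$. The spectral gap problem for $\Gamma$ is now decidable by Proposition \ref{p:dec} and Remark \ref{r:basic}(2).
\end{proof}

We do not know whether the spectral gap problem is decidable for closed surface groups or for $\Z^2*\Z$. Our argument also says nothing about invertibility in the universal group $C^*$-algebra.

\section{Operator-theoretic and geometric consequences}\label{sec5}

This section translates Theorem \ref{t:intro} into three settings in which spectral gaps are commonly studied.

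\subsection{Exact values of the norm}\label{subsec51}

\begin{cor}\label{c:norm}
Let $\Gamma$ be as in Theorem \ref{t:intro}. There is an integer $n$ such that no algorithm decides, given a self-adjoint $h\in\Z\Gamma$ with $\|h\|\le n$, whether $\|h\|=n$.
\end{cor}

\begin{proof}
Let $n=(\|a\|_1+\|b\|_1)^2$, and for $T=a+b\gamma$ let $h=n-T^*T$. Then $0\le h\le n$ and
\begin{equation}\label{e:h}
\|h\|=n-\min\spec(T^*T).
\end{equation}
By Remark \ref{r:basic}(1), we have $\|h\|=n$ precisely when $T$ is not invertible.
\end{proof}

Suppose in addition that the norm on $\Z\Gamma$ is computable, as it is for hyperbolic groups and for $F_2\times F_2$ \cite{Go1,Go2}. By \eqref{e:h}, applied to an arbitrary $T\in\Z\Gamma$ with $n=\|T\|_1^2$, the invertible elements of $\Z\Gamma$ then form a recursively enumerable set. Furthermore, no computable function of the length of the input bounds $\|T^{-1}\|$ for all invertible $T\in\Z\Gamma$. Such a bound would tell us to what precision \eqref{e:h} has to be evaluated, and so would solve the spectral gap problem.

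\subsection{Random matrices and two-sided convolutions}\label{subsec52}

Let $U_1,U_2,V_1,V_2$ be independent Haar distributed unitary $N\times N$ matrices. Let $\pi_N$ be the representation of $F_2\times F_2$ on $\C^N\otimes\C^N$ that sends the standard generators to $U_i\otimes I$ and $I\otimes V_i$. These representations converge strongly, meaning that $\|\pi_N(x)\|\to\|x\|$ in probability for every $x\in\C[F_2\times F_2]$; see \cite{BC} and the survey \cite{vH}. By \eqref{e:h}, the least singular value of $\pi_N(T)$ then converges in probability to $\min\spec(T^*T)^{1/2}$.

\begin{cor}
No algorithm decides, given $T\in\Z[F_2\times F_2]$, whether the least singular value of $\pi_N(T)$ tends to $0$ in probability as $N\to\infty$.
\end{cor}

The same phenomenon is visible on a single free group. The group $F_2\times F_2$ acts on $\ell^2(F_2)$ by left and right translations. By a theorem of Akemann and Ostrand \cite{AO}, the image of this representation in the Calkin algebra generates a copy of $\Cr(F_2\times F_2)$, with group elements corresponding to their images. So $T\in\Z[F_2\times F_2]$ acts on $\ell^2(F_2)$ as a Fredholm operator if and only if it is invertible in $\Cr(F_2\times F_2)$.

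\begin{cor}
No algorithm decides, given $a_1,b_1,\dots,a_r,b_r\in\Z F_2$, whether the operator $\xi\mapsto\sum_ia_i*\xi*b_i$ on $\ell^2(F_2)$ is Fredholm.
\end{cor}

\subsection{\texorpdfstring{$L^2$}{L2}-invariants}\label{subsec53}

We refer to \cite{Lu} for the notions used here, and to \cite{LU} for results on the approximate computation of $L^2$-invariants.

Let $\Gamma$ be a finitely presented group and $W$ a finite presentation complex for it. For $T\in\Z\Gamma$ and $n\ge3$, form $W\vee S^n$ and attach an $(n+1)$-cell along $T\cdot[S^n]\in\pi_n(W\vee S^n)$. The resulting finite complex $W_n(T)$ has fundamental group $\Gamma$. The cellular chain complex of its universal cover is the direct sum of that of $W$ and the complex $\Z\Gamma\to\Z\Gamma$ in degrees $n+1$ and $n$ given by right multiplication by $T$. Right convolution by $T$ is conjugate to left convolution by $T^*$ under the antiunitary map $\xi\mapsto\xi^*$. Hence Proposition \ref{p:red} applies to the top-degree Laplacian of $W_3(T_g)$ and gives the following.

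\begin{cor}
Let $\Gamma$ be a finitely presented group as in Theorem \ref{t:intro}. No algorithm decides, given a finite $4$-complex with fundamental group $\Gamma$ whose universal cover has vanishing fourth $L^2$-Betti number, whether $0$ lies in the spectrum of the $L^2$-Laplacian in degree $4$. Equivalently, it is undecidable whether the fourth Novikov--Shubin invariant equals $\infty^+$.
\end{cor}

Changing one sign in \eqref{e:T} makes membership visible to the Fuglede--Kadison determinant $\det$. We use two standard facts. The product of an element with a Haar unitary that is $*$-free from it is $R$-diagonal \cite[Lecture 15]{NS}. The Brown measure of an $R$-diagonal element $X$ is rotation invariant, and the outer radius of its support is $\|X\|_2$ \cite[Theorem 4.4]{HL}.

\begin{prop}\label{p:det}
In setting {\rm(F)} let $T_g^+=T_g-8u_0$. Then $\det T_g^+\ge\det(5q)>0$, and equality holds in the first inequality if and only if $g\notin M$.
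\end{prop}

\begin{proof}
Passing from $T_g$ to $T_g^+$ replaces $p_0$ with $3qg+4$. So $T_g^+=5q(1-X)$ with $X=\sum_jY_ju_j$, and the computation in Lemma \ref{l:identity} gives
$$\|X\|_2^2=1+\tfrac{24}{25}\,c(g).$$
Write $X=Yu_0$ with $Y=\sum_jY_ju_ju_0^{-1}$. The group $\Gamma$ is the free product of $\langle u_0\rangle$ and the subgroup generated by $G$ and the elements $u_ju_0^{-1}$. Hence $u_0$ is a Haar unitary that is $*$-free from $Y$, and $X$ is $R$-diagonal. If $\nu$ is its Brown measure, then rotation invariance and Jensen's formula yield
$$\log\det(1-X)=\int\log|1-z|\,d\nu(z)=\int\log\max\{1,|z|\}\,d\nu(z).$$
This number is nonnegative. It vanishes if and only if $\nu$ is supported in the closed unit disc, that is, if and only if $\|X\|_2\le1$. The claim follows from \eqref{e:c}, the multiplicativity of $\det$ and the invertibility of $5q$.
\end{proof}

\begin{cor}
Let $\Gamma$ be a finitely presented group as in Theorem \ref{t:intro}(b) or (c); it may be taken to be hyperbolic. No algorithm decides whether two given elements of $\Z\Gamma$ have the same Fuglede--Kadison determinant. Nor is it decidable whether the $L^2$-torsion of a given finite $L^2$-acyclic CW-pair of determinant class with fundamental group $\Gamma$ vanishes.
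\end{cor}

\begin{proof}
Determinants do not change on passing to a larger group, so the first statement follows from Proposition \ref{p:det}. For the second, glue $W_3(T_g^+)$ and $W_4(5q)$ along $W$, and call the result $W'$. Both $T_g^+$ and $5q$ have positive determinant, so the pair $(W',W)$ is $L^2$-acyclic and of determinant class. Its $L^2$-torsion is $\pm(\log\det T_g^+-\log\det(5q))$.
\end{proof}

\appendix

\section{Free groups with commuting parameters}\label{appA}

Here we prove that the spectral gap problem is decidable for $F\times\Z^d$, where $F$ is a free group of finite rank. The ingredients are known. The first is a variant of Lehner's formula \cite{Le}, and the second is the linearization of the norm by Gram matrices; see \cite{Pi,BC}. We give the details because the formulas have to be effective and uniform in the coefficients.

Let $S$ consist of the elements of a basis of $F$ and their inverses, and let $B_R$ be the corresponding ball of radius $R$. Let $\cH_{n,R}$ be the real vector space of elements
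$$h=\sum_{x\in B_R}h_x\otimes x\in\Mat_n(\C)\otimes\Cr(F),\qquad h_{x^{-1}}=h_x^*,$$
and put $m(h)=\max\spec(h)$.

\begin{lem}\label{l:tree}
An element $L=b\otimes1+\sum_{s\in S}b_s\otimes s\in\cH_{n,1}$ is positive and invertible if and only if there are positive definite $P_s\in\Mat_n(\C)$, $s\in S$, such that the matrices
\begin{equation}\label{e:tree}
b-\sum_{t\in S}b_tP_t^{-1}b_t^*\qquad\text{and}\qquad b-P_s-\sum_{t\ne s^{-1}}b_tP_t^{-1}b_t^*\quad(s\in S)
\end{equation}
are all positive definite.
\end{lem}

\begin{proof}
After conjugation by the unitary induced by $x\mapsto x^{-1}$, the quadratic form of $L$ on $\ell^2(F;\C^n)$ is
$$\sum_{x\in F}\langle b\xi(x),\xi(x)\rangle+\sum_{|xs|>|x|}2\re\langle b_s\xi(xs),\xi(x)\rangle,$$
where the second sum runs over $x\in F$ and $s\in S$. For positive definite $P$ and $v\in\C^n$ we have
\begin{equation}\label{e:square}
\min_{w\in\C^n}\big(\langle Pw,w\rangle+2\re\langle b_sw,v\rangle\big)=-\langle b_sP^{-1}b_s^*v,v\rangle.
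\end{equation}

Suppose that all the matrices \eqref{e:tree} are at least $\ve>0$. Use \eqref{e:square} with $P=P_s$, $v=\xi(x)$ and $w=\xi(xs)$ to bound each term of the second sum from below. Then collect the terms at each vertex. The identity receives the first matrix in \eqref{e:tree}, and a reduced word ending in $s$ receives the second. Hence $L\ge\ve$.

Conversely, let $L\ge2\ve>0$. Define $\langle P_sv,v\rangle$ as the infimum of $\langle(L-\ve)\xi,\xi\rangle$ over all $\xi$ that are supported on the reduced words starting with $s$ and satisfy $\xi(s)=v$. This is a Schur complement, so it is a Hermitian form, and $P_s\ge\ve$. The reduced words starting with $s$ consist of $s$ itself and the left translates by $s$ of the corresponding sets for $t\ne s^{-1}$. The quadratic form is invariant under left translations. Minimizing over each translate separately and using \eqref{e:square}, we obtain
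$$P_s=b-\ve-\sum_{t\ne s^{-1}}b_tP_t^{-1}b_t^*.$$
The same minimization over all $\xi$ with $\xi(1)=v$ gives $b-\ve-\sum_{t\in S}b_tP_t^{-1}b_t^*\ge\ve$. So the matrices \eqref{e:tree} are positive definite.
\end{proof}

\begin{lem}\label{l:definable}
Given $n,R\ge1$, one can compute a first-order formula in the language of ordered fields that defines the graph of $m$ on $\cH_{n,R}$.
\end{lem}

\begin{proof}
We use induction on $R$, for all $n$ at once. If $R=1$, then $m(h)$ is the infimum of those $\mu$ for which $\mu-h$ is positive and invertible. This is a first-order condition by Lemma \ref{l:tree}.

Let $R\ge2$, $R'=\lceil R/2\rceil$ and $B=B_{R'}$. Each $x\in B_R$ can be written as $y^{-1}z$ with $y,z\in B$; let $\nu(x)$ be the number of ways to do so. Set $h_x=0$ for $x\notin B_R$. The block matrix
$$H=\big(h_{y^{-1}z}/\nu(y^{-1}z)\big)_{y,z\in B}$$
is Hermitian, and $h=\sum_{y,z}H_{yz}\otimes y^{-1}z$. For every large real $\kappa$ there is a square matrix $K$ with $H+\kappa I=K^*K$. Given any such pair $(\kappa,K)$, let $K_z$ be the block columns of $K$ and put $r=\sum_{z\in B}K_z\otimes z$. Then $r^*r=h+\kappa|B|$, and therefore
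$$m(h)=\|r\|^2-\kappa|B|=m\begin{pmatrix}0&r\\ r^*&0\end{pmatrix}^2-\kappa|B|.$$
The matrix on the right lies in $\cH_{n(|B|+1),R'}$, and $R'<R$. Quantifying existentially over $\kappa$ and $K$ completes the induction step.
\end{proof}

\begin{prop}\label{p:dec}
The spectral gap problem for $F\times\Z^d$ is decidable.
\end{prop}

\begin{proof}
The Fourier transform identifies $\Cr(F\times\Z^d)$ with $C(\T^d,\Cr(F))$. It turns $a\in\Z[F\times\Z^d]$ into a function $t\mapsto a(t)\in\C F$ whose coefficients are Laurent polynomials in $t$ over $\Z$. By Remark \ref{r:basic}(1), the element $a$ is invertible if and only if
$$m\big(-a(t)^*a(t)\big)<0\qquad\text{for all }t\in\T^d.$$
By Lemma \ref{l:definable} this is a first-order sentence about the real numbers that can be computed from $a$. Its truth is decided by Tarski's algorithm \cite{Ta}.
\end{proof}

\end{document}
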